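\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[A short proof of lower bounds in Wirsing's problem]{A short proof of lower bounds in Wirsing's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the exponent $w_n^{\ast}(\xi)$ of approximation to a transcendental real number $\xi$ by real algebraic numbers of degree at most $n$ is at least $\lfloor (2n+1)/3\rfloor$. This contains the theorem of Badziahin and Schleischitz. The proof estimates one determinant, and its only tools are Minkowski's second theorem and Gelfond's inequality. One further integration gives Po\"els's bound $n/(2-\log 2)$.
\end{abstract}

\maketitle

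{\footnotesize Math Subject Classification 2020: 11J13, 11J82}

\section{Wirsing's problem: Background and main results}\label{intro}

Let $\xi$ be a transcendental real number and $n$ a positive integer. The height $H(F)$ of a polynomial $F$ is the largest modulus of a coefficient, and the height $H(\alpha)$ of an algebraic number is that of its primitive minimal polynomial over $\ZZ$. We study the exponent $w_n^{\ast}(\xi)$, the supremum of all $w$ such that
\[
|\xi-\alpha|<H(\alpha)^{-w-1}
\]
holds for infinitely many real algebraic $\alpha$ of degree at most $n$.

Wirsing~\cite{wirsing} asked whether always $w_n^{\ast}(\xi)\ge n$. This is known for $n=1$ by Dirichlet's Theorem and for $n=2$ by work of Davenport and Schmidt~\cite{ds67}. For general $n$, the bounds of Wirsing, of Bernik and Tsishchanka~\cite{bt} and of Tsishchanka~\cite{tsi} all have the form $n/2+O(1)$. Write
\[
\overline{w}^{\ast}(\xi)=\limsup_{n\to\infty}\frac{w_n^{\ast}(\xi)}{n},\qquad
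\underline{w}^{\ast}(\xi)=\liminf_{n\to\infty}\frac{w_n^{\ast}(\xi)}{n}.
\]
Badziahin and Schleischitz~\cite[Theorem~1.1]{bs} were the first to pass the factor $1/2$. They proved
\begin{equation}\label{eq:bs}
w_n^{\ast}(\xi)>\frac{n}{\sqrt3}\quad(n\ge4),\qquad
\underline{w}^{\ast}(\xi)\ge\frac1{\sqrt3},\qquad
\overline{w}^{\ast}(\xi)\ge\delta,
\end{equation}
with an explicit algebraic number $\delta=0.6408\ldots$. By a different method, Po\"els~\cite{poels} then obtained the factor $1/(2-\log2)$, which to our knowledge is still the record. Dixit~\cite{dixit} has given a $p$-adic counterpart.

The purpose of this paper is to give short proofs of these known bounds. The first result is the following.

\begin{theorem}\label{main}
Let $n\ge2$ be an integer and $\xi$ a transcendental real number. Then
\[
w_n^{\ast}(\xi)\ge\left\lfloor\frac{2n+1}{3}\right\rfloor .
\]
In particular $\overline{w}^{\ast}(\xi)\ge\underline{w}^{\ast}(\xi)\ge2/3$, and all assertions in \eqref{eq:bs} hold.
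\end{theorem}

A few more lines recover the theorem of Po\"els.

\begin{theorem}\label{second}
For $n$ and $\xi$ as in Theorem~\ref{main} we have
\[
w_n^{\ast}(\xi)\ge\frac{n}{2-\log2}=0.7651\ldots n .
\]
\end{theorem}

This also contains the finer bound \cite[Theorem~1.2]{bs}, as we check at the end of Section~\ref{deduce}. The table lists some values. Its second and third columns are taken from~\cite{bs}.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & \cite{tsi} & \cite[Theorem~1.2]{bs} & Theorem~\ref{main} & Theorem~\ref{second}\\ \hline
4 & 3.45 & 2.64 & 3 & 3.06\\
5 & 4.14 & 3.34 & 3 & 3.82\\
10 & 7.06 & 6.42 & 7 & 7.65\\
100 & 52.84 & 58.32 & 67 & 76.51\\
1000 & 502.98 & 577.92 & 667 & 765.19\\ \hline
\end{tabular}
\end{center}

The proof in~\cite{bs} combines Laurent's method of Hankel matrices~\cite{laurent}, inequalities of Schmidt and Summerer~\cite{ss}, and relations between exponents from~\cite{ds69} and~\cite{bus}. We use none of these. Our strategy is that of Po\"els~\cite{poels}, who extended Wirsing's resultant argument: one finds $n+1$ independent polynomials that are small at $\xi$, two of them coprime, and estimates determinants formed from their multiples.

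Po\"els uses $n$ such determinants to bound $w_n^{\ast}(\xi)$ by the minimum of a function of $n+1$ variables, and spends two further sections on that minimum. Our main observation is that this whole stage can be dropped. A single determinant, of order about $4n/3$, gives Theorem~\ref{main}. An average of the resulting inequalities with an explicit weight gives Theorem~\ref{second}. We also shorten the earlier stages. The polynomials come from one convex body, without parametric geometry of numbers, uniform exponents or a division into cases. The dimension count is proved directly, without the results that~\cite{poels} quotes from~\cite{poelsunif}.

\section{Polynomials and their heights}

\subsection{Notation and classical facts}

Let $\PP_d$ be the space of real polynomials in $z$ of degree at most $d$, identified with $\RR^{d+1}$ through the coefficients. \emph{Irreducible} means non-constant and irreducible in $\ZZ[z]$, and \emph{coprime} means without a non-constant common factor. Mahler's exponent $w_n(\xi)$ is the supremum of all $u$ such that $|F(\xi)|\le H(F)^{-u}$ for infinitely many non-zero integer polynomials $F\in\PP_n$. Both $w_n(\xi)$ and $w_n^{\ast}(\xi)$ are at least $1$ by Dirichlet's Theorem.

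We quote two textbook results. Gelfond's inequality \cite[Lemma~A.3]{bugeaud} says that a non-zero product $F=P_1\cdots P_s\in\PP_n$ satisfies
\begin{equation}\label{eq:gelfond}
H(P_1)\cdots H(P_s)\le e^nH(F).
\end{equation}
With Gauss's Lemma it gives $H(P)\le e^nH(F)$ for every irreducible divisor $P$ of a non-zero integer polynomial $F\in\PP_n$.

Minkowski's second theorem \cite[Chapter~VIII]{cassels} says that, for any norm on $\PP_n$ with unit ball $B$, there are $n+1$ linearly independent integer polynomials in $\PP_n$ whose norms have product at most $2^{n+1}/\operatorname{vol}(B)$.

\subsection{The key inequality}

Both theorems will be read off from the next statement. In it, $1+t_i$ measures the logarithmic height of the $i$-th auxiliary polynomial. It is a form of what Po\"els obtains in \cite[Sections~3--5]{poels}, and we prove it in full.

\begin{theorem}\label{key}
Let $n,\xi$ be as in Theorem~\ref{main} and let $v>w_n^{\ast}(\xi)$ be a real number. Then there are real numbers $0=t_1\le t_2\le\cdots\le t_n$ with
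\begin{equation}\label{eq:key}
v(1+t_k)\ge\sum_{i=1}^{k}(1+t_i)+2\sum_{i=k+1}^{n}t_i,\qquad 1\le k\le n.
\end{equation}
\end{theorem}

\section{Preparatory lemmas}\label{prep}

Translation by a fixed integer changes heights by bounded factors, so we may assume $0<\xi<1$. In this section and the next we fix $w$ and $\epsilon$ with
\[
v=w+5\epsilon,\qquad w>w_n^{\ast}(\xi),\qquad 0<\epsilon<1 .
\]
Constants implied by $\ll$ and $\gg$ depend only on $n,\xi,w,\epsilon$.

\subsection{Polynomials that are small at $\xi$}

The assumption $w>w_n^{\ast}(\xi)$ is used through the following lemma.

\begin{lemma}\label{deriv}
Every non-zero integer polynomial $F\in\PP_n$ satisfies
\[
|F^{(j)}(\xi)|\ll|F(\xi)|\,H(F)^{j(w+1)},\qquad 0\le j\le n .
\]
In particular $w_n(\xi)$ is finite.
\end{lemma}

\begin{proof}
We may assume that $F$ is not constant. All real algebraic $\alpha$ of degree at most $n$ satisfy $|\xi-\alpha|\gg H(\alpha)^{-w-1}$, and the zeros of $F$ and $F'$ have height $\ll H(F)$ by \eqref{eq:gelfond}. So for some $\rho\gg H(F)^{-w-1}$ neither $F$ nor $F'$ vanishes on $[\xi-\rho,\xi+\rho]$. Thus $|F|$ is monotonic on this interval, and for one choice of sign
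\[
|F(\xi\pm\rho z)|\le|F(\xi)|,\qquad 0\le z\le1 .
\]
As all norms on $\PP_n$ are equivalent, the coefficients $(\pm\rho)^jF^{(j)}(\xi)/j!$ of $F(\xi\pm\rho z)$ have modulus $\ll|F(\xi)|$. This is the first claim. For $j=\deg F$ we have $|F^{(j)}(\xi)|\ge1$, whence $w_n(\xi)\le n(w+1)$.
\end{proof}

In the next proof, the choice of the coprime pair goes back to Wirsing~\cite{wirsing}, and the final subtraction of multiples of $Q$ is taken from Po\"els \cite[Section~3]{poels}.

\begin{lemma}\label{basis}
For some arbitrarily large $X$ there are linearly independent integer polynomials $F_0,\ldots,F_n\in\PP_n$ and real numbers $0=t_0=t_1\le t_2\le\cdots\le t_n$ such that $F_0$ has degree $n$, the polynomials $F_0,F_1$ are coprime, and
\[
H(F_i)\ll X^{1+t_i},\qquad |F_i(\xi)|\ll\Delta:=X^{-n-(t_1+\cdots+t_n)+2\epsilon},\qquad 0\le i\le n .
\]
\end{lemma}

\begin{proof}
Put $\omega=w_n(\xi)<\infty$. Infinitely many irreducible $P\in\PP_n$ satisfy $|P(\xi)|\le H(P)^{-\omega+\epsilon}$. Otherwise we would have $|F(\xi)|\gg H(F)^{-\omega+\epsilon}$ for all irreducible $F\in\PP_n$, and then by factorization and \eqref{eq:gelfond} for all non-zero integer $F\in\PP_n$, against the definition of $\omega$.

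Take such a $P$ of large height and put $X=e^{-n-1}H(P)$. Among the non-zero integer polynomials in $\PP_n$ of height at most $X$, let $Q$ be one for which $\eta=|Q(\xi)|$ is least. Then $0<\eta\le1$, and $Q$ has degree $n$, since otherwise $zQ$ would do better. By \eqref{eq:gelfond}, $P$ does not divide $Q$, so the two are coprime. The definition of $\omega$ gives $\eta\gg X^{-\omega-\epsilon}$, hence
\begin{equation}\label{eq:P}
|P(\xi)|\ll\eta X^{2\epsilon}.
\end{equation}

Consider the norm
\[
N(F)=\max\{H(F)/X,\;|F(\xi)|/\eta\}
\]
on $\PP_n$. By the choice of $Q$, every non-zero integer polynomial has norm at least $1$. The unit ball contains all $F$ with $|F(\xi)|\le\eta$ whose coefficients of $z,\ldots,z^n$ have modulus at most $X/(2n)$, so its volume is $\gg\eta X^n$. From the $n+1$ polynomials given by Minkowski's theorem choose $R_2,\ldots,R_n$ that complete $Q,P$ to a basis of $\PP_n$. Write $N(R_i)=X^{t_i}$, and number them so that $0\le t_2\le\cdots\le t_n$. The two discarded polynomials have norm at least $1$, so
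\begin{equation}\label{eq:eta}
\eta\ll X^{-n-(t_2+\cdots+t_n)}.
\end{equation}

Let $F_0=Q$ and $F_1=P$. For $i\ge2$ let $F_i=R_i-a_iQ$, where $a_i$ is an integer nearest to $R_i(\xi)/Q(\xi)$. Then $|F_i(\xi)|\le\eta$, and $|a_i|\le2X^{t_i}$ gives $H(F_i)\le3X^{1+t_i}$. The lemma now follows from \eqref{eq:P} and \eqref{eq:eta}.
\end{proof}

\subsection{A dimension count}

The last lemma is a classical fact about spaces of binary forms. Compare \cite[Section~5]{poels}.

\begin{lemma}\label{growth}
Let $V$ be a proper subspace of $\PP_d$ that contains a polynomial of degree $d$ and a pair of coprime polynomials. Then the codimension of $V+zV$ in $\PP_{d+1}$ is smaller than that of $V$ in $\PP_d$.
\end{lemma}

\begin{proof}
Suppose not, so that $\dim(V+zV)\le\dim V+1$. If $F\in V$ has degree $d$, then $V+zV=V\oplus\RR zF$. Hence every element of $zV$ of degree at most $d$ lies in $V$. Let $G$ be a non-zero element of $V$ of least degree. Then $zG,z^2G,\ldots$ lie in $V$ as long as their degree is at most $d$, so $V$ contains all multiples of $G$ in $\PP_d$. Division with remainder now shows that $G$ divides every element of $V$. Thus $G$ is constant and $V=\PP_d$, a contradiction.
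\end{proof}

\section{Proof of Theorem~\ref{key}}

\begin{proof}[Proof of Theorem~\ref{key}]
Take $X$, $F_i$, $t_i$ and $\Delta$ from Lemma~\ref{basis}. Fix $k\in\{1,\ldots,n\}$ and put $m=n-k$. For $1\le i\le k$ let $V_i\subseteq\PP_{n+m}$ be the span of
\[
S_i=\{z^jF_l:\ 0\le j\le m,\ 0\le l\le i\}.
\]
The span of $F_0,\ldots,F_i$ has codimension $n-i$ in $\PP_n$, and $V_i$ arises from it by $m$ steps $V\mapsto V+zV$. By Lemma~\ref{growth} each step lowers the codimension, unless it is already zero, in which case it stays zero. So $V_i$ has codimension at most $k-i$ in $\PP_{n+m}$. In other words
\[
\dim V_i\ge2m+i+1,\qquad V_k=\PP_{n+m}.
\]
Choose a basis of $V_1$ from $S_1$, extend it to a basis of $V_2$ by elements of $S_2$, and so on. This gives a basis $G_0,\ldots,G_{n+m}$ of $\PP_{n+m}$ with $G_0,\ldots,G_{2m+i}\in S_i$ for $1\le i\le k$. Therefore $H(G_a)\ll Y_a$, where
\[
Y_0=\cdots=Y_{2m}=X,\qquad Y_{2m+i}=X^{1+t_i}\quad(1\le i\le k).
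\]

The coefficient matrix of the $G_a$ has a non-zero integer determinant. The substitution $z\mapsto z+\xi$ is unipotent on $\PP_{n+m}$, so the matrix
\[
\left(G_a^{(b)}(\xi)/b!\right)_{0\le a,b\le n+m}
\]
has the same determinant. If $G_a=z^jF_l$, then $H(F_l)=H(G_a)$, and Lemma~\ref{deriv} applied to $F_l$ gives
\[
|G_a(\xi)|\ll\Delta,\qquad |G_a'(\xi)|\ll|F_l(\xi)|+|F_l'(\xi)|\ll\Delta Y_a^{w+1}.
\]
Divide row $a$ by $Y_a$, and note that $X\le Y_a\le X^{1+t_k}$. The entries of the first column become $\ll\Delta X^{-1}$, those of the second $\ll\Delta X^{w(1+t_k)}$, and all others $\ll1$. Hence
\[
1\ll\Delta^2X^{w(1+t_k)-1}\,Y_0\cdots Y_{n+m}=X^{E},
\]
where, since $n=m+k$,
\begin{align*}
E&=-2n-2\sum_{i=1}^nt_i+4\epsilon+w(1+t_k)+2m+\sum_{i=1}^k(1+t_i)\\
&=w(1+t_k)+4\epsilon-\sum_{i=1}^k(1+t_i)-2\sum_{i=k+1}^nt_i .
\end{align*}
The implied constant does not depend on $X$ or the $t_i$. So for large $X$ we have $E\ge-\epsilon$ for every $k$. As $w(1+t_k)+5\epsilon\le v(1+t_k)$, this gives \eqref{eq:key}.
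\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{second}}\label{deduce}

We may assume that $w_n^{\ast}(\xi)$ is finite. Let $v>w_n^{\ast}(\xi)$ be arbitrary and take $t_1,\ldots,t_n$ from Theorem~\ref{key}. It suffices to prove the two lower bounds for $v$.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k=\lfloor(2n+1)/3\rfloor$, so that $2(n-k)+1\ge k$. Then \eqref{eq:key} gives
\[
v(1+t_k)\ge k+t_k+2(n-k)t_k\ge k(1+t_k).
\]
Thus $v\ge k$, and so $w_n^{\ast}(\xi)\ge k\ge(2n-1)/3$. It follows that $\overline{w}^{\ast}(\xi)\ge\underline{w}^{\ast}(\xi)\ge2/3$, which exceeds both $\delta$ and $1/\sqrt3$. Finally, for $n\ge4$,
\[
w_n^{\ast}(\xi)\ge\frac{2n-1}{3}\ge\frac{7n}{12}>\frac{n}{\sqrt3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Given $t\ge0$, apply \eqref{eq:key} to the largest $k$ with $t_k\le t$, which exists since $t_1=0$. We get
\[
v(1+t)\ge\sum_{i=1}^n\bigl(2t_i+(1-t_i)\mathbf{1}_{[t_i,\infty)}(t)\bigr),
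\]
where $\mathbf{1}_I$ is the indicator function of $I$. Integrate over $[0,1/2]$ against the probability measure $(1-t)^{-2}\,dt$. If $t_i\le1/2$, the $i$-th summand contributes
\[
2t_i+(1-t_i)\left(2-\frac1{1-t_i}\right)=1,
\]
and otherwise it contributes $2t_i>1$. Hence
\[
n\le v\int_0^{1/2}\frac{1+t}{(1-t)^2}\,dt=(2-\log2)\,v.\qedhere
\]
\end{proof}

We close with the comparison promised in Section~\ref{intro}. For $n\ge4$ and $1\le m<(n-1)/2$, the lower bound for $w_n^{\ast}(\xi)$ in \cite[Theorem~1.2]{bs} is the unique positive zero of
\[
f(x)=2x^2-(n-2m-2)x-(2mn-2m^2+3n-4m).
\]
Since $f(3n/4)=(n-4)(3n-4m)/8+2m^2+2m>0$, this zero is less than $3n/4$, and so less than the bound of Theorem~\ref{second}.

\end{document}
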